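\documentclass[english]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vL}{\mathbf{L}}
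\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tT}{\mathbb{T}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\tJ}{\mathbb{J}}
\newcommand{\tM}{\mathbb{M}}
\newcommand{\tO}{\mathbb{O}}
\newcommand{\dx}{\,\mathrm{d}\x}
\newcommand{\dy}{\,\mathrm{d}\y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short proof of weak-strong uniqueness\\ for the compressible fluid-rigid body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigid body carried by a viscous isentropic gas in a bounded container. Kreml, Ne\v casov\'a and Piasecki proved that a strong solution of this problem coincides with every weak solution having the same data. We give a short, self-contained proof of their theorem. The two configurations are matched by an explicit interpolation between a rigid motion and the identity, and no transformed system of equations is derived. The momentum balance of the strong solution enters the relative energy inequality through a single variational identity for the fluid and the body together. The distance between the two bodies is added to the relative energy, so that one application of the Gronwall lemma identifies both the flows and the positions. The proof works for every adiabatic exponent $\gamma>1$.
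\end{abstract}

\section{Introduction}

The subject of this note is the weak-strong uniqueness principle for a rigid body moving freely in a compressible viscous fluid. Let $\Om$ and $\B_0$ be bounded Lipschitz domains in $\R^3$ with $\overline{\B}_0\subset\Om$. They represent the container and the initial position of the body, whose center of mass we place at the origin. The body moves by isometries
\[
\eta[t](\y)=\X(t)+\tO(t)\y,\qquad \tO(t)\in SO(3),\qquad \eta[0]=\mathrm{id}.
\]
At time $t$ it fills $\B(t)=\eta[t](\B_0)\subset\Om$, and the fluid fills $\F(t)=\Om\setminus\overline{\B(t)}$. We write $\F_0=\F(0)$ and
\[
Q_T=(0,T)\times\Om,\qquad Q_\F=\bigcup_{0<t<T}\{t\}\times\F(t),\qquad Q_\B=\bigcup_{0<t<T}\{t\}\times\B(t).
\]
The density $\vr$ and the velocity $\vu$ are defined in all of $\Om$, with initial values $\vr_0$ and $\vu_0$. In the fluid they solve
\begin{equation}\label{fluid}
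\left\{
\begin{array}{rl}
\partial_t\vr+\Div(\vr\vu)=0&\text{in }Q_\F,\\[2pt]
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)=\Div\tT(\vr,\vu)&\text{in }Q_\F,\\[2pt]
\vu=0&\text{on }\partial\Om,\\[2pt]
\vu=\vV+\vw\times(\x-\X)&\text{on }\partial\B(t),
\end{array}\right.
\end{equation}
where $\vV=\X'$ and $\vw\times\y=\tO'\tO^T\y$. The stress tensor is
\[
\tT(\vr,\vu)=\tS(\nabla\vu)-p(\vr)\tI,\qquad \tS(\nabla\vu)=2\mu\tD(\vu)+\lambda\Div\vu\,\tI,\qquad p(\vr)=\vr^\gamma,
\]
with $\tD(\vu)=\frac12(\nabla\vu+\nabla\vu^T)$, $\mu>0$, $\mu+\lambda\ge0$ and $\gamma>1$. We put $P(\vr)=\vr^\gamma/(\gamma-1)$.

In the body we have $\vr(t,\eta[t](\y))=\vr_0(\y)$ and $\vu=\vV+\vw\times(\x-\X)$. Newton's laws read
\begin{equation}\label{body}
m\ddt\vV=-\int_{\partial\B(t)}\tT\vn\dS,\qquad
\ddt(\tJ\vw)=-\int_{\partial\B(t)}(\x-\X)\times\tT\vn\dS .
\end{equation}
Here $\vn$ is the unit normal pointing out of the fluid, and the mass and the inertia tensor are given by
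\[
m=\int_{\B_0}\vr_0\dy,\qquad \tJ(t)\vw=\int_{\B(t)}\vr\,(\x-\X)\times\big(\vw\times(\x-\X)\big)\dx .
\]
Our convention for gradients is $(\nabla\vu)_{ij}=\partial_ju_i$. A vector field is \emph{rigid} on a set if it agrees there with an affine field whose gradient is skew-symmetric.

\subsection{The weak formulation}

We use the weak solutions of Feireisl \cite{F}, as in \cite{KNP}. Write $D_t=\partial_t+\vu\cdot\nabla$. A triple $(\vr,\vu,\eta)$ is a \emph{weak solution} of \eqref{fluid}--\eqref{body} on $(0,T)$ if it has the following properties.
\begin{itemize}
\item $0\le\vr\in L^\infty(0,T;L^\gamma(\Om))$ and $\vu\in L^2(0,T;W^{1,2}_0(\Om))$.
\item $\eta$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{compat}
\partial_t\eta[t](\y)=\vu(t,\eta[t](\y))\quad\text{for a.e. }(t,\y)\in(0,T)\times\B_0 .
\end{equation}
\item For all $\phi\in C_c^\infty([0,T)\times\overline\Om)$,
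\begin{equation}\label{mass}
\int_0^T\!\!\int_\Om\vr D_t\phi\dx\dt=-\int_\Om\vr_0\phi(0)\dx .
\end{equation}
\item For all $\vphi\in C_c^\infty([0,T)\times\Om)$ with $\tD(\vphi)=0$ in a neighbourhood of $\overline{Q_\B}$,
\begin{equation}\label{moment}
\int_0^T\!\!\int_\Om\big(\vr\vu\cdot D_t\vphi-\tT(\vr,\vu):\nabla\vphi\big)\dx\dt=-\int_\Om\vr_0\vu_0\cdot\vphi(0)\dx .
\end{equation}
\item For a.e. $\tau\in(0,T)$,
\begin{equation}\label{energy}
\Big[\int_\Om\Big(\frac12\vr|\vu|^2+P(\vr)\Big)\dx\Big]_0^\tau+\int_0^\tau\!\!\int_\Om\tS(\nabla\vu):\nabla\vu\dx\dt\le0 .
\end{equation}
\end{itemize}
Here and below $[g]_0^\tau=g(\tau)-g(0)$, where $g(0)$ is computed from the initial data.

\begin{Remark}\label{r:def}
In \cite{KNP} the identity \eqref{mass} is used for test functions that do not vanish on $\partial\Om$, as it is here. It is stated there, however, only for test functions supported in $[0,T)\times\Om$, together with its renormalized form. We show in Section~\ref{s:ren} that the theorem below also holds for that version of the definition. Renormalization is not needed anywhere else.
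\end{Remark}

\subsection{Discussion and main result}

Two existence results form the background of the problem. Feireisl \cite{F} constructed weak solutions on any time interval for $\gamma>3/2$ and data of finite energy. Boulakia and Guerrero \cite{BG} constructed strong solutions for compatible data which are close in $H^3$ to a rest state of positive constant density; see also \cite[Theorem 1.2]{KNP}. These solutions exist as long as
\begin{equation}\label{distance}
\dist(\B(t),\partial\Om)\ge\kappa>0\quad\text{for all }t\in[0,T].
\end{equation}
With Sobolev spaces taken over $\F(t)$, they satisfy in particular
\begin{equation}\label{class}
\begin{gathered}
\vr\in C([0,T];H^3)\cap C^1([0,T];H^2),\qquad \inf\nolimits_{\F_0}\vr_0>0,\\
\vu\in L^2(0,T;H^4)\cap C([0,T];H^3)\cap C^1([0,T];H^1),\qquad \vV,\vw\in C^1([0,T]).
\end{gathered}
\end{equation}
By a \emph{strong solution} we mean any solution of \eqref{fluid}--\eqref{body} satisfying \eqref{distance} and \eqref{class}, small or not. We prove the following statement, which contains the theorem of Kreml, Ne\v casov\'a and Piasecki \cite[Theorem 1.3]{KNP}.

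\begin{Theorem}\label{main}
Let $\gamma>1$. Let $(\vr_2,\vu_2,\eta_2)$ be a strong solution and $(\vr_1,\vu_1,\eta_1)$ a weak solution of \eqref{fluid}--\eqref{body} on $(0,T)$ with the same initial data. Then $\eta_1[t]=\eta_2[t]$, and hence $\B_1(t)=\B_2(t)$, for all $t\in[0,T]$. Moreover,
\[
(\vr_1,\vu_1)=(\vr_2,\vu_2)\quad\text{a.e. in }Q_T .
\]
\end{Theorem}

The difficulty is that the two bodies are not known to be in the same place. In \cite{KNP} they are matched by composing the flows of two cut-off velocity fields, a construction going back to Inoue and Wakimoto \cite{IW}. The fluid equations and Newton's laws are then rewritten in the new variables. The momentum equation acquires eleven source terms, with up to three derivatives of the transformation, and these are estimated in turn. A final argument with ordinary differential equations shows that the transformation is the identity. The same construction is used for incompressible fluids in \cite{CKNRT,CNM,MNR} and for the compressible Euler system in the recent paper \cite{LW}.

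Our proof rests on three observations.
\begin{itemize}
\item The transformation need not preserve volume, so no flows are required. We cut off the rigid \emph{displacement} between the two bodies, using a cutoff independent of time. The required bounds follow from the equivalence of norms on affine maps.
\item The transformed equations need not be computed. At a fixed time the strong solution satisfies d'Alembert's principle \eqref{dalembert}, in which the acceleration is kept as a single function. One substitution in this identity treats the fluid and the body together, and no surface integral enters the estimates.
\item The distance between the bodies can be included in the Gronwall functional. When this functional vanishes, the two motions already coincide.
\end{itemize}
In addition, the pointwise inequality \eqref{H} replaces the splitting of the integrals into three ranges of the density and the distinction between $\gamma\le2$ and $\gamma>2$.

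Several ingredients are taken from earlier work. The relative energy method is due to Dafermos \cite{D}; for the compressible Navier--Stokes system see Germain \cite{G} and Feireisl, Jin and Novotn\'y \cite{FJN}. Without a body, weak-strong uniqueness is known not to require $\gamma>3/2$, see \cite{FGSW}. The functional \eqref{E}, with its potential part restricted to the fluid, is that of \cite{KNP}, and Proposition~\ref{p:rei} is a variant of their inequality. We also follow \cite{KNP} in moving the strong solution to the geometry of the weak one. Transformations depending only on the current positions of the bodies were used by Glass and Sueur \cite{GS}. Explicit cut-off displacements are familiar from free boundary problems as Hanzawa maps; see \cite{NM} for their use in weak-strong uniqueness for shells. For incompressible fluids, Muha, Ne\v casov\'a and Rado\v sevi\'c \cite{MNR} transform the space-time weak formulation term by term. They map velocities and test functions in a mutually dual way, as we do.

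\section{Relative energy inequality}\label{s:rei}

In this section $(\vr,\vu,\eta)$ is a weak solution with $\overline{\B(t)}\subset\Om$ for all $t\in[0,T]$. Integration by parts gives
\begin{equation}\label{korn}
\int_\Om\tS(\nabla\vv):\nabla\vv\dx=\int_\Om\big(\mu|\nabla\vv|^2+(\mu+\lambda)|\Div\vv|^2\big)\dx\ge\mu\|\nabla\vv\|_{L^2(\Om)}^2
\end{equation}
for $\vv\in W^{1,2}_0(\Om)$. In particular $\vr|\vu|^2\in L^\infty(0,T;L^1(\Om))$ by \eqref{energy}.

We first enlarge the class of test functions. Let $\W$ be the space of continuous functions $f$ on $[0,T]\times\R^3$, scalar or vector valued, with
\[
\|f\|_\W=\sup|f|+\|(\partial_tf,\nabla f)\|_{L^2(0,T;L^\infty(\R^3))}<\infty .
\]
We call $\vU\in\W$ \emph{admissible} if, for each $t$, it vanishes outside $\Om$ and is rigid on $\B(t)$.

\begin{Lemma}\label{l:test}
We have
\begin{equation}\label{rhobody}
\vr(t,\eta[t](\y))=\vr_0(\y)\quad\text{for a.e. }(t,\y)\in(0,T)\times\B_0 .
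\end{equation}
If $f\in\W$ and $\vU$ is admissible, then for a.e. $\tau$
\begin{align}
\Big[\int_\Om\vr f\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_\Om\vr D_tf\dx\dt,\label{id1}\\
\Big[\int_{\F(t)}\vr f\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_{\F(t)}\vr D_tf\dx\dt,\label{id2}\\
\Big[\int_{\F(t)}f\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_{\F(t)}(D_tf+f\Div\vu)\dx\dt,\label{id3}\\
\Big[\int_\Om\vr\vu\cdot\vU\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_\Om\big(\vr\vu\cdot D_t\vU-\tT(\vr,\vu):\nabla\vU\big)\dx\dt.\label{id4}
\end{align}
\end{Lemma}

\begin{proof}
Each of \eqref{id1}--\eqref{id4} passes to the limit along a sequence of test functions which is bounded in $\W$ and converges uniformly on $\overline{Q_T}$. Indeed, the derivatives converge in distributions and are bounded in $L^2(0,T;L^\infty)$, while their coefficients lie in $L^2(0,T;L^1(\Om))$, where $C_c^\infty(Q_T)$ is dense. Mollification, after a constant extension in time beyond $[0,T]$, produces such a sequence. We may therefore assume that $f$ is smooth.

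To get \eqref{id1}, take $\phi=\psi(t)f$ in \eqref{mass} with arbitrary $\psi\in C_c^\infty([0,T))$.

By \eqref{compat}, the affine map $\partial_t\eta[t]$ satisfies $\|\partial_t\eta[t]\|_{L^2(\B_0)}\le\|\vu(t)\|_{L^2(\Om)}$, so $\X,\tO\in W^{1,2}(0,T)$. For $g\in C_c^\infty(\B_0)$ the function $f=g\circ\eta[t]^{-1}$ thus belongs to $\W$, and $D_tf=0$. Applying \eqref{id1} for a countable dense set of $g$ gives \eqref{rhobody}.

By \eqref{compat}, \eqref{rhobody} and the substitution $\x=\eta[t](\y)$, the identities \eqref{id2} and \eqref{id3} hold with $\B(t)$ in place of $\F(t)$. They also hold with $\Om$ in place of $\F(t)$, by \eqref{id1} and because $\int_\Om\Div(f\vu)\dx=0$. Subtraction proves both.

It remains to prove \eqref{id4}. Let $\vL(t)$ be the rigid field on $\R^3$ which equals $\vU(t)$ on $\B(t)$. Its coefficients belong to $W^{1,2}(0,T)$, since locally in time $\B(t)$ contains a fixed ball. Take $\chi\in C_c^\infty(\Om)$ equal to $1$ near all the sets $\overline{\B(t)}$. The continuous field $\vz=\vU-\chi\vL$ vanishes on $\overline{Q_\B}$ and outside $\Om$. Apply the $1$-Lipschitz function
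\[
\theta_\ep(s)=\operatorname{sgn}(s)\,(|s|-\ep)_+
\]
to each component of $\vz$. The support of $\theta_\ep(\vz)$ is a compact subset of $([0,T]\times\Om)\setminus\overline{Q_\B}$. In the sum $\chi\vL+\theta_\ep(\vz)$, mollify $\vL$ in $t$ and $\theta_\ep(\vz)$ in $(t,\x)$, at a sufficiently small scale. The result, multiplied by $\psi(t)$, is a test function for \eqref{moment}, so it satisfies \eqref{id4}. As $\ep\to0$ these fields stay bounded in $\W$ and converge uniformly to $\vU$.
\end{proof}

For an admissible $\vU$ and for $r\in\W$ with $\inf r>0$ we set $\vv=\vu-\vU$ and
\begin{equation}\label{E}
\E(t)=\int_\Om\frac12\vr|\vv|^2\dx+\int_{\F(t)}H\dx,\qquad H=P(\vr)-P(r)-P'(r)(\vr-r)\ge0 .
\end{equation}

\begin{Proposition}\label{p:rei}
If $\vU(0)=\vu_0$ in $\Om$ and $r(0)=\vr_0$ in $\F_0$, then for a.e. $\tau\in(0,T)$
\begin{equation}\label{rei}
\E(\tau)+\mu\int_0^\tau\|\nabla\vv\|_{L^2(\Om)}^2\dt\le\int_0^\tau\Rem\dt,
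\end{equation}
where
\begin{equation}\label{R}
\begin{split}
\Rem={}&-\int_\Om\vr D_t\vU\cdot\vv\dx-\int_{\F(t)}\tT(r,\vU):\nabla\vv\dx\\
&-\int_{\F(t)}\Big((\gamma-1)H\Div\vU+P''(r)(\vr-r)(D_tr+r\Div\vU)\Big)\dx .
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}
Add \eqref{id1} with $f=\frac12|\vU|^2$ to \eqref{energy} and subtract \eqref{id4}. The integral $\int_{\B(t)}P(\vr)\dx$ is constant by \eqref{rhobody}, and $\tS(\nabla\vU)$ and $\Div\vU$ vanish on $\B(t)$. Hence
\begin{multline*}
\Big[\int_\Om\frac12\vr|\vv|^2\dx+\int_{\F(t)}P(\vr)\dx\Big]_0^\tau+\int_0^\tau\!\!\int_\Om\tS(\nabla\vv):\nabla\vv\dx\dt\\
\le-\int_0^\tau\!\!\int_\Om\vr D_t\vU\cdot\vv\dx\dt-\int_0^\tau\!\!\int_{\F(t)}\big(\tS(\nabla\vU):\nabla\vv+p(\vr)\Div\vU\big)\dx\dt .
\end{multline*}
Next use \eqref{id3} with $f=p(r)$ and \eqref{id2} with $f=P'(r)$. Since $p'(r)=rP''(r)$,
\[
\Big[\int_{\F(t)}\big(p(r)-\vr P'(r)\big)\dx\Big]_0^\tau=\int_0^\tau\!\!\int_{\F(t)}\big(p(r)\Div\vu-P''(r)(\vr-r)D_tr\big)\dx\dt .
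\]
We add the two relations. On the left we use $H=P(\vr)+p(r)-\vr P'(r)$, $\E(0)=0$ and \eqref{korn}. On the right we insert $\Div\vu=\Div\vv+\Div\vU$ and
\[
p(\vr)-p(r)=(\gamma-1)H+rP''(r)(\vr-r).
\]
This gives \eqref{rei} and \eqref{R}.
\end{proof}

\section{Change of coordinates}\label{s:cc}

We now consider the two solutions of Theorem~\ref{main}. We drop the index of the weak solution, so that $\vr,\vu,\eta,\B,\F$ and $D_t$ refer to it. Let
\[
\va=\partial_t\vu_2+\vu_2\cdot\nabla\vu_2,\qquad \tT_2=\tT(\vr_2,\vu_2)
\]
be the acceleration and the stress of the strong solution. The next lemma consists of the Sobolev embedding and one integration by parts; the details are in Section~\ref{s:strong}. We make no other use of \eqref{class}.

\begin{Lemma}\label{l:strong}
\begin{itemize}
\item[(i)] The velocity $\vu_2$, extended by zero, belongs to $\W$ and $\nabla\vu_2$ is bounded. In particular $h(t)=1+\|\va(t)\|_{L^\infty(\Om)}$ belongs to $L^2(0,T)$.
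\item[(ii)] The restriction of $\vr_2$ to $Q_{\F_2}$ has a Lipschitz extension $\sigma$ to $[0,T]\times\R^3$ with $0<r_-\le\sigma\le r_+$ for some constants $r_\pm$.
\item[(iii)] For a.e. $t$ and every $\vphi\in W^{1,2}_0(\Om)$ which is rigid on $\B_2(t)$,
\begin{equation}\label{dalembert}
\int_\Om\vr_2\,\va\cdot\vphi\dx+\int_{\F_2(t)}\tT_2:\nabla\vphi\dx=0 .
\end{equation}
\end{itemize}
\end{Lemma}

The rigid motion $\Phi(t,\cdot)=\eta_2[t]\circ\eta[t]^{-1}$ carries $\B(t)$ onto $\B_2(t)$. We measure the distance between the bodies by
\[
d(t)=\max_{\x\in\overline\Om}|\Phi(t,\x)-\x| .
\]
This function is absolutely continuous and $d(0)=0$. Fix $\chi\in C_c^\infty(\Om)$ with $\chi=1$ on the set $\{\x\in\Om:\dist(\x,\partial\Om)\ge\kappa/2\}$, and define
\begin{equation}\label{Psi}
\Psi(t,\x)=\x+\chi(\x)\big(\Phi(t,\x)-\x\big),\qquad \tM=\nabla\Psi .
\end{equation}
Below, $C$ denotes constants independent of $t$ and $\x$. Since $\Phi-\mathrm{id}$ is affine in $\x$,
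\begin{equation}\label{Mspace}
|\tM-\tI|+|\nabla\tM|\le Cd .
\end{equation}

Choose $d_0\in(0,\kappa/2]$ so small that $d\le d_0$ implies $|\tM-\tI|\le\frac12$. Let $T_*$ be the largest time in $(0,T]$ such that $d\le d_0$ on $[0,T_*]$. Until the last step of the proof we work on $[0,T_*]$.

On this interval $\Psi(t,\cdot)$ differs from the identity by a smooth contraction, so it is a diffeomorphism of $\R^3$. It fixes every point outside $\Om$ and therefore maps $\Om$ onto itself. Each point of $\B(t)$ lies within distance $\kappa/2$ of $\B_2(t)$. Hence $\dist(\B(t),\partial\Om)\ge\kappa/2$ and $\Psi=\Phi$ on $\B(t)$. It follows that $\Psi$ maps $\B(t)$ onto $\B_2(t)$ and $\F(t)$ onto $\F_2(t)$, and that on $\B(t)$ the matrix $\tM$ is a rotation independent of $\x$.

We write $\widehat f(t,\x)=f(t,\Psi(t,\x))$ and set
\begin{equation}\label{rU}
r=\widehat\sigma,\qquad \vU=\tM^T\widehat{\vu_2},\qquad \vv=\vu-\vU .
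\end{equation}
The coefficients of $\Phi$ belong to $W^{1,2}(0,T)$, and $\nabla\sigma$ and $\nabla\vu_2$ are bounded. So $r,\vU\in\W$ by the chain rule. On $\B(t)$ the gradient $\nabla\vU=\tM^T\widehat{\nabla\vu_2}\,\tM$ is constant and skew-symmetric, and $\vU=0$ outside $\Om$. Thus $\vU$ is admissible. Since $\Psi(0,\cdot)=\mathrm{id}$, Proposition~\ref{p:rei} applies to $(r,\vU)$ on $(0,T_*)$. By \eqref{Mspace}, $\vU$ and $\nabla\vU$ are bounded and
\begin{equation}\label{gradU}
|\nabla\vU-\widehat{\nabla\vu_2}|\le Cd .
\end{equation}

The following lemma takes the place of the transformed system.

\begin{Lemma}\label{l:key}
Let $e(t)=d(t)+\|\vv(t)\|_{W^{1,2}(\Om)}$. For a.e. $t\in(0,T_*)$ we have $|d'|\le Ce$ and
\begin{gather}
|D_t\vU-\tM^T\widehat\va|\le C(|\vv|+e)\ \text{ in }\Om,\qquad |D_tr+r\Div\vU|\le C(|\vv|+e)\ \text{ in }\F(t),\label{key1}\\
\Big|\int_\Om\widehat{\vr_2}\,\tM^T\widehat\va\cdot\vv\dx+\int_{\F(t)}\tT(r,\vU):\nabla\vv\dx\Big|\le C\,h\,d\,e .\label{key2}
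\end{gather}
\end{Lemma}

\begin{proof}
Put
\[
\vq=D_t\Psi-\widehat{\vu_2}=\partial_t\Psi+\tM\vv+(\tM\tM^T-\tI)\widehat{\vu_2}.
\]
Differentiating $\Psi(t,\eta[t](\y))=\eta_2[t](\y)$ in time, for $\y\in\B_0$, gives $\vq=0$ on $\B(t)$. In other words,
\[
\partial_t\Phi=-\tM\vv\quad\text{on }\B(t).
\]
The map $\partial_t\Phi$ is affine in $\x$, and $\B(t)\subset\Om$ contains a ball of fixed radius. Therefore $\max_{\overline\Om}|\partial_t\Phi|\le C\|\vv\|_{L^2(\B(t))}$, and so
\[
|d'|+|\partial_t\Psi|+|\partial_t\tM|\le Ce .
\]
Together with \eqref{Mspace} and $|\vu|\le|\vv|+C$, this yields
\begin{equation}\label{q}
|\vq|+|D_t\tM|\le C(|\vv|+e).
\end{equation}
By the chain rule and the continuity equation for the strong solution,
\begin{align*}
D_t\vU&=\tM^T\widehat\va+\tM^T\widehat{\nabla\vu_2}\,\vq+(D_t\tM)^T\widehat{\vu_2}&&\text{in }\Om,\\
D_tr&=-r\,\widehat{\Div\vu_2}+\widehat{\nabla\sigma}\cdot\vq&&\text{in }\F(t).
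\end{align*}
Now \eqref{key1} follows from \eqref{gradU} and \eqref{q}.

For \eqref{key2}, define $\vphi\in W^{1,2}_0(\Om)$ by $\widehat\vphi=\tM\vv$. Then $\widehat{\nabla\vphi}=\nabla(\tM\vv)\tM^{-1}$. On $\B(t)$ this is the constant skew-symmetric matrix $\tM(\nabla\vv)\tM^T$, so $\vphi$ is rigid on $\B_2(t)$. We insert $\vphi$ in \eqref{dalembert} and change variables. With $j=\det\tM$ we get
\[
\int_\Om j\,\widehat{\vr_2}\,\tM^T\widehat\va\cdot\vv\dx+\int_{\F(t)}j\,\widehat{\tT_2}:\widehat{\nabla\vphi}\dx=0 .
\]
On $\B(t)$ we have $j=1$. On $\F(t)$ the functions $\widehat{\vr_2}=r$ and $\widehat{\tT_2}$ are bounded, and \eqref{Mspace} and \eqref{gradU} give
\[
|j-1|+|\widehat{\tT_2}-\tT(r,\vU)|\le Cd,\qquad |\widehat{\nabla\vphi}-\nabla\vv|\le Cd\,(|\vv|+|\nabla\vv|).
\]
Replacing $j$, $\widehat{\tT_2}$, $\widehat{\nabla\vphi}$ by $1$, $\tT(r,\vU)$, $\nabla\vv$ therefore produces an error of at most $Chd\,\|\vv\|_{W^{1,2}(\Om)}$. This proves \eqref{key2}.
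\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We start from the inequality
\begin{equation}\label{H}
(\vr-r)^2\le C(1+\vr)H\qquad\text{for }\vr\ge0,\quad r_-\le r\le r_+ .
\end{equation}
To see it, write $H=(\vr-r)^2\int_0^1(1-s)P''(\vr_s)\,\mathrm{d}s$ with $\vr_s=r+s(\vr-r)$. For $s\le\frac12$ we have $r_-/2\le\vr_s\le r_++\vr$, and so $P''(\vr_s)=\gamma\vr_s^{\gamma-1}/\vr_s\ge\gamma(r_-/2)^{\gamma-1}/(r_++\vr)$.

We apply Proposition~\ref{p:rei} to the pair \eqref{rU}. In the first integral of \eqref{R} we write
\[
\vr D_t\vU=\widehat{\vr_2}\,\tM^T\widehat\va+(\vr-\widehat{\vr_2})\,\tM^T\widehat\va+\vr\,(D_t\vU-\tM^T\widehat\va).
\]
The difference $\vr-\widehat{\vr_2}$ equals $\vr-r$ on $\F(t)$, and it vanishes on $\B(t)$ by \eqref{rhobody}. Lemma~\ref{l:key} therefore gives
\[
\Rem\le Ch\Big(d\,e+\E+\int_\Om\big(\vr|\vv|+\mathbf 1_{\F(t)}|\vr-r|\big)(|\vv|+e)\dx\Big).
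\]
By \eqref{H}, the first factor in the integral is at most $C(1+\vr)^{1/2}(\vr|\vv|^2+\mathbf 1_{\F(t)}H)^{1/2}$. Since the total mass is bounded, the Cauchy--Schwarz inequality bounds the integral by
\begin{equation}\label{cs}
C\sqrt{\E}\,\Big(\int_\Om(1+\vr)(|\vv|^2+e^2)\dx\Big)^{1/2}\le C\sqrt{\E}\,\big(\sqrt{\E}+e\big).
\end{equation}

Set $Y=\E+d^2\in L^\infty(0,T_*)$. We have $(d^2)'\le Cd\,e$ by Lemma~\ref{l:key}, and $e\le d+C\|\nabla\vv\|_{L^2(\Om)}$ by the Poincar\'e inequality. Consequently
\[
\Rem+(d^2)'\le Ch\sqrt Y\,\big(\sqrt Y+\|\nabla\vv\|_{L^2(\Om)}\big)\le\frac\mu2\|\nabla\vv\|_{L^2(\Om)}^2+Ch^2Y .
\]
Adding $d(\tau)^2=\int_0^\tau(d^2)'\dt$ to \eqref{rei}, we obtain
\[
Y(\tau)+\frac\mu2\int_0^\tau\|\nabla\vv\|_{L^2(\Om)}^2\dt\le C\int_0^\tau h^2\,Y\dt\quad\text{for a.e. }\tau\in(0,T_*).
\]
As $h^2$ is integrable, the Gronwall lemma shows that $Y=0$ and $\vv=0$ a.e. on $(0,T_*)$.

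In particular the continuous function $d$ vanishes on $[0,T_*]$, so $T_*=T$ by the maximality of $T_*$. The equality $d=0$ means that $\eta=\eta_2$ and $\Psi=\mathrm{id}$. Hence $\vu=\vU=\vu_2$. Finally, $\vr=\vr_2$ holds in the fluid because $H=0$, and in the body by \eqref{rhobody}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:strong}}\label{s:strong}

By \eqref{distance}, the open set $Q_{\F_2}$ has a Lipschitz boundary, and the embedding $H^2(\F_2(t))\subset L^\infty(\F_2(t))$ holds with a constant independent of $t$. So \eqref{class} implies that $\vr_2\in W^{1,\infty}(Q_{\F_2})$, that $\vu_2$ and $\nabla\vu_2$ are bounded in the fluid, and that $\nabla^2\vu_2\in L^2(0,T;L^\infty(\F_2(t)))$.

The velocity has no jump across $\partial\B_2(t)$ or $\partial\Om$. It is therefore Lipschitz in $\x$ on $\R^3$, and its flow maps $\F_0$ onto $\F_2(t)$. Integrating the continuity equation along this flow gives
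\[
\vr_2\ge\exp\big(-T\|\Div\vu_2\|_{L^\infty}\big)\inf\nolimits_{\F_0}\vr_0>0\quad\text{in }Q_{\F_2}.
\]
Extending $\vr_2$ from $Q_{\F_2}$ and truncating the extension proves (ii). In the fluid $\va=\vr_2^{-1}\Div\tT_2$ belongs to $L^2(0,T;L^\infty)$. In the body $\va$ is bounded, since $\vV_2,\vw_2\in C^1([0,T])$. As $\vu_2$ has no jumps, (i) follows.

For (iii), note that $\va(t,\eta_2[t](\y))=\partial_t^2\eta_2[t](\y)$ on $\B_0$ and $\int_{\B_0}\vr_0\,(\eta_2[t](\y)-\X_2)\dy=0$. Differentiation under the integral over $\B_0$ thus gives
\[
m\ddt\vV_2=\int_{\B_2(t)}\vr_2\,\va\dx,\qquad \ddt(\tJ_2\vw_2)=\int_{\B_2(t)}\vr_2\,(\x-\X_2)\times\va\dx .
\]
On $\B_2(t)$ we have $\vphi=\boldsymbol\alpha+\boldsymbol\beta\times(\x-\X_2)$ with constant vectors $\boldsymbol\alpha,\boldsymbol\beta$. Multiplying the two equations \eqref{body} by $\boldsymbol\alpha$ and $\boldsymbol\beta$ and adding, we find
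\[
\int_{\B_2(t)}\vr_2\,\va\cdot\vphi\dx=-\int_{\partial\B_2(t)}\tT_2\vn\cdot\vphi\dS .
\]
In the fluid $\vr_2\va=\Div\tT_2$, so
\[
\int_{\F_2(t)}\big(\vr_2\,\va\cdot\vphi+\tT_2:\nabla\vphi\big)\dx=\int_{\partial\B_2(t)}\tT_2\vn\cdot\vphi\dS .
\]
The sum of the last two identities is \eqref{dalembert}. \qed

\subsection{The continuity equation with interior test functions}\label{s:ren}

This subsection is needed only for Remark~\ref{r:def}. Suppose that \eqref{mass} is known only for $\phi\in C_c^\infty([0,T)\times\Om)$, and that for the same $\phi$ the renormalized equation
\begin{equation}\label{ren}
\int_0^T\!\!\int_\Om\Big(b(\vr)D_t\phi-\big(\vr b'(\vr)-b(\vr)\big)\phi\Div\vu\Big)\dx\dt=-\int_\Om b(\vr_0)\phi(0)\dx
\end{equation}
holds. We use it for a single $b\in C^1([0,\infty))$, chosen so that $0\le b(s)\le s$, $b(s)=s$ for $s\le2r_+$, and $b$ is constant for large $s$.

Truncation by $\theta_\ep$ and mollification still give \eqref{id1} for all $f\in\W$ vanishing outside $\Om$. This covers the proof of \eqref{rhobody} and the choice $f=\frac12|\vU|^2$. The only step affected is thus the use of \eqref{id2} with $f=P'(r)$.

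Let $\zeta_n=\min\{1,(n\dist(\x,\R^3\setminus\Om)-1)_+\}$. Hardy's inequality, $\|\vu/\dist(\cdot,\partial\Om)\|_{L^2(\Om)}\le C\|\nabla\vu\|_{L^2(\Om)}$, shows that $\vu\cdot\nabla\zeta_n\to0$ in $L^2(Q_T)$. Since $b(\vr)$ and $\vr b'(\vr)$ are bounded, testing with $\zeta_n\phi$ extends \eqref{ren} to all $\phi\in C_c^\infty([0,T)\times\overline\Om)$. Subtracting the contribution of the body as in Lemma~\ref{l:test}, we get for $f\in\W$
\[
\Big[\int_{\F(t)}b(\vr)f\dx\Big]_0^\tau=\int_0^\tau\!\!\int_{\F(t)}\Big(b(\vr)D_tf-\big(\vr b'(\vr)-b(\vr)\big)f\Div\vu\Big)\dx\dt .
\]
We use this identity in place of \eqref{id2}. As $b(\vr_0)=\vr_0$ in $\F_0$, the left-hand side of \eqref{rei} gains only the term $\int_{\F(\tau)}P'(r)(\vr-b(\vr))\dx$, which is nonnegative and can be dropped. The remainder $\Rem$ gains
\begin{equation}\label{extra}
\int_{\F(t)}\Big(\big(\vr-b(\vr)\big)P''(r)D_tr+\big(\vr b'(\vr)-b(\vr)\big)P'(r)\Div\vu\Big)\dx .
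\end{equation}
The integrand vanishes unless $\vr>2r_+$. On that set $1+\vr\le C|\vr-r|$, and hence $|\vr-r|\le CH$ by \eqref{H}. Moreover $|D_tr|\le C(1+|\vv|+e)$ by \eqref{key1}, and $|\Div\vu|\le C(1+|\nabla\vv|)$. The integrand is therefore bounded by
\[
C\big(H+|\vr-r|(|\vv|+e)+\sqrt H\,|\nabla\vv|\big).
\]
So \eqref{extra} is at most $C\sqrt{\E}(\sqrt{\E}+e)$, as in \eqref{cs}, and the rest of Section~\ref{s:proof} applies unchanged.

\end{document}
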